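\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm,top=26mm,bottom=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ratio}{\operatorname{cr}}
\newcommand{\lev}{\operatorname{lev}}
\title{\bfseries An additive logarithmic bound for the weight of online spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A $t$-spanner of a metric space is a graph on its points that preserves all distances up to a
factor $t$. In the online problem the points arrive one at a time, and no edge may be removed.
Bhore, Filtser, Khodabandeh and T\'oth maintained a $(2k-1)(1+\varepsilon)$-spanner on $n$ points
whose weight is $O_\varepsilon(n^{1/k}\log^2n)$ times that of a minimum spanning tree. For
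$2\le k\le\log_2n$ we reduce this factor to $O_\varepsilon(n^{1/k})+(\frac12+o(1))\log_2n$.
We determine the order of the optimal competitive ratio for every fixed $t>3$ that is not an odd
integer, and we prove that the ratio is $(\frac12+o(1))\log_2n$ whenever
$t\ge(2+\eta)\log n/\log\log n$ for a fixed $\eta>0$.
\end{abstract}

\section{Introduction}
Let $(X,d)$ be a finite metric space, and let $H$ be a graph on $X$ in which each edge $xy$ has
weight $d(x,y)$. Write $d_H$ for distance in $H$ and $w(H)$ for its total weight. The graph $H$ is
a \emph{$t$-spanner}, or has \emph{stretch} $t$, if $d_H(x,y)\le t\,d(x,y)$ for all $x,y\in X$. Its
\emph{lightness} is $w(H)/M$, where $M$ is the weight of a minimum spanning tree of $X$. In what
follows $k\ge2$ is an integer and $0<\varepsilon\le1$.

Spanners are closely tied to graphs without short cycles. Let $\gamma(n,g)$ be the largest ratio
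of edges to vertices in a simple graph with at most $n$ vertices and no cycle of length at most
$g$. The Moore bound gives $\gamma(n,2k)\le2n^{1/k}$. The girth conjecture of Erd\H{o}s says that
this is the right order for each fixed $k$. It is known for $k=2,3,5$, see~\cite{Wenger}, and for
every fixed $k$ the function grows at least as a positive power of $n$~\cite{Erdos}.

In 1993, Alth\"ofer et al.~\cite{ADDJS} showed that a greedy algorithm finds a $(2k-1)$-spanner
with $O(n^{1+1/k})$ edges in every $n$-point space. For stretch $(2k-1)(1+\varepsilon)$, Chandra
et al.~\cite{CDNS} obtained lightness $O_\varepsilon(kn^{1/k})$. Elkin, Neiman and
Solomon~\cite{ENS} saved a factor $\log k$, and Chechik and Wulff-Nilsen~\cite{CW} reached
$O_\varepsilon(n^{1/k})$. Le and Solomon~\cite{LS} and Bodwin~\cite{Bodwin} improved the
dependence on $\varepsilon$. These constructions treat short distances before long ones, so they
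need the whole space in advance.

An \emph{online} algorithm receives the points one at a time, each with its distances to the
earlier points. After every arrival it must have a $t$-spanner on the points seen so far. It may
add edges, but it may not remove edges or use other vertices. Its \emph{competitive ratio} is the
supremum, over all sequences of at most $n$ points, of the weight of its final spanner divided by
the least weight of a $t$-spanner on the same points. Let $\ratio(n,t)$ be the infimum of this
ratio over all online algorithms. Every spanner weighs at least $M$, so an upper bound on
lightness is also an upper bound on the competitive ratio.

Imase and Waxman~\cite{IW} showed that merely keeping the points connected costs a factor
$\Theta(\log n)$. Gupta, Ravi, Talwar and Umboh~\cite{GRTU} obtained lightness $O(\log n)$ with
stretch $O(\log n)$, in a more general setting where the pairs to be joined are prescribed. For
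smaller stretch, the best bounds we know of are the following.

\begin{theorem}[Bhore, Filtser, Khodabandeh and T\'oth~\cite{BFKT}]\label{thm:BFKT}
There is an online algorithm that maintains a $(2k-1)(1+\varepsilon)$-spanner on $n$ points with
$O_\varepsilon(n^{1+1/k})$ edges and lightness $O_\varepsilon(n^{1/k}\log^2n)$. If the girth
conjecture holds, then $\ratio(n,2k-1)=\Omega(n^{1/k}/k)$.
\end{theorem}

These bounds differ by a factor $k\log^2n$. They leave open the order of the competitive ratio,
and in particular whether the logarithmic cost of staying connected must multiply the offline
lightness. Our main theorem shows that the two costs only add.

\begin{theorem}\label{thm:main}
For all $k$ and $\varepsilon$ there is a deterministic online algorithm that maintains a
$(2k-1)(1+\varepsilon)$-spanner with the following property. For every $n\ge2^k$ and every
sequence of at most $n$ points, the spanner has $O_\varepsilon(n\,\gamma(n,2k))$ edges and
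lightness at most
\[
   \frac12\log_2n+O_\varepsilon\Bigl(\gamma(n,2k)+\frac{\log k}{\sqrt k}\,\log n\Bigr).
\]
\end{theorem}

The implied constants depend only on $\varepsilon$. If $k\le\log n/\log\log n$, then
$\log n\le n^{1/k}$. For larger $k$ the last term is $O((\log n)^{2/3})$. The lightness is
therefore at most $\frac12\log_2n+O_\varepsilon(n^{1/k}+(\log n)^{2/3})$. Both main terms are
needed. The next theorem also removes the factor $1/k$ from Theorem~\ref{thm:BFKT}.

\begin{theorem}\label{thm:lower}
For $n\ge3$ and $t\ge2$, we have
$\ratio(n,t)\ge\max\{\frac12\log_2n,\ \frac15\gamma(n-1,t+1)\}$. The same bound holds for
randomized algorithms.
\end{theorem}

Together these theorems determine the competitive ratio at constant and at logarithmic stretch,
without assuming the girth conjecture.

\begin{corollary}\label{cor:tight}
If $k$ and $t$ are fixed and $2k-1<t<2k+1$, then $\ratio(n,t)=\Theta(\gamma(n,2k))$. If $\eta>0$
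is fixed and $t\ge(2+\eta)\log n/\log\log n$, then $\ratio(n,t)=(\frac12+o(1))\log_2n$.
\end{corollary}

For the first assertion, choose $\varepsilon$ with $(2k-1)(1+\varepsilon)=t$ and recall that
$\log n=o(\gamma(n,2k))$. Deleting a vertex of minimum degree and passing to a bipartite subgraph
gives $\gamma(n-1,t+1)\ge\gamma(n-1,2k+1)\ge\gamma(n,2k)/4$, so the bounds match. For the second,
fix $\varepsilon$ with $2(1+\varepsilon)^2\le2+\eta$ and take
$k=\lfloor(1+\varepsilon)\log n/\log\log n\rfloor$. Then $n^{1/k}=o(\log n)$.

For general $k\le\log_2n$, the order $\gamma(n,2k)+\log n$ is necessary at stretch $2k-1$ and
sufficient at stretch $(2k-1)(1+\varepsilon)$. Outside the ranges of Corollary~\ref{cor:tight} we
do not remove this slack in the stretch, which is also present in the offline bounds above.

Our proof adapts the method of Hao, Lei, Liu and Xu~\cite{HLLX} for finding short rainbow cycles.
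They contract a rooted forest, charge each remaining edge for the distances from its ends to the
roots, and apply a weighted form of a girth bound of Bollob\'as and Szemer\'edi~\cite{BS}. We use
this method to count edges in a graph known to have no light cycle. Unlike the Moore bound, it
remains useful when the graph has only slightly more edges than a tree, and this is what gives the
constant $\frac12$. In Section~\ref{sec:trees} we prove a local form of their bound. We then treat
the places where the points are dense. There a tree can be shortened by routing it through a few
roots, so the factor $\gamma(n,2k)$ is not paid again at every scale. In Section~\ref{sec:main} we
give the algorithm, and in Section~\ref{sec:lower} we prove Theorem~\ref{thm:lower}.

Several other ingredients have earlier sources. The greedy test for adding an edge is
from~\cite{ADDJS}, ball growing is from Awerbuch~\cite{Awerbuch}, and nested nets are standard for
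spanners~\cite{GGN}. Charging all scales to one decreasing potential is close in spirit
to~\cite{CW,LS}, and Gottlieb~\cite{Gottlieb} separated dense from sparse regions in doubling
spaces. For the greedy online Steiner forest algorithm, a sum of girth bounds over all scales was
improved in~\cite{BDM,GHHJ}.

Logarithms without a subscript are natural. A set is \emph{$z$-separated} if its distinct points
are at distance at least $z$. Walking around a minimum spanning tree shows that
\begin{equation}\label{eq:packing}
   |S|-1\le 2M/z\qquad\text{for every $z$-separated set $S\subseteq X$.}
\end{equation}

\section{Short cycles and dense points around a tree}\label{sec:trees}

In this section graphs may have loops and parallel edges, which form cycles with one and two
edges. We use the following result.

\begin{lemma}[Hao, Lei, Liu and Xu {\cite[Lemma~2.1]{HLLX}}]\label{lem:HLLX}
Let $q$ be a positive integer, and let $Q$ be a multigraph with nonnegative edge weights and at
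least $q$ more edges than vertices. Then some cycle of $Q$ has weight at most
\[
   \frac{2\log_2(q+1)}{3q}\,w(Q).
\]
\end{lemma}

Applied to the whole space, this bound would lose a factor $\log n$ at each scale. In our local
form the logarithm depends only on the number of edges near a given edge.

\begin{lemma}\label{lem:local}
Let $K\ge2$, $r>0$ and $\sigma\ge3r\log_2K$. Let $B$ be a tree with positive edge weights, and put
$W=\sum_{f\in E(B)}\min\{w(f),\sigma\}$. Let $E$ be a set of further edges on $V(B)$, with weights
in $[0,r]$, such that every cycle of $B+E$ has weight greater than $\sigma$. Suppose that for each
$e\in E$, at most $K$ edges of $E$ have both ends within distance $12\sigma\log_2K$ of $e$ in
$B+E$. Then
\[
   |E|\le4+\frac{10W\log_2K}{\sigma}.
\]
\end{lemma}

\begin{proof}
Choose a root of $B$, and call the weighted distance from the root to a vertex its depth. Take
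$\theta$ uniformly from $[0,\sigma)$. Delete each edge of $B$ whose ends have depths in different
intervals $[\theta+i\sigma,\theta+(i+1)\sigma)$, where $i\in\mathbb Z$. An edge $f$ is deleted
with probability $\min\{1,w(f)/\sigma\}$. For some $\theta$ we thus obtain a forest of
$m\le1+W/\sigma$ trees, which we call \emph{pieces}. Each piece has diameter less than $2\sigma$.
Every remaining edge weighs less than $\sigma$, so the pieces have total weight at most $W$.

Contract the pieces to obtain a multigraph $Q$ with edge set $E$. We remove groups of pieces from
$Q$ until no edge is left. Choose a remaining edge $e$ and a piece $P$ containing one of its ends.
Let $n_i$ count the remaining edges that have an end at most $i$ steps from $P$ in the current
multigraph. In $B+E$, both ends of each such edge are within distance $(i+2)(2\sigma+r)$ of $e$.
For $i\le\log_2K+1$ this distance is at most $12\sigma\log_2K$, and so $n_i\le K$. Since
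$n_0\ge1$, there is an integer $0\le i\le\log_2K$ with $n_{i+1}\le2n_i$. Let $C$ be the group of
pieces at most $i+1$ steps from $P$, and put $q_C=n_i$. The $q_C\le K$ edges counted by $n_i$ have
both ends in $C$. Remove $C$, together with the at most $2q_C$ edges meeting it. When the process
ends, the groups are disjoint and $|E|\le2\sum_Cq_C$.

Suppose that $C$ has $m_C$ pieces of total weight $W_C$, and that $q_C\ge2m_C$. The uncontracted
pieces and the $q_C$ edges form a graph with $q=q_C-m_C$ more edges than vertices. We have
$q\ge q_C/2$ and $q+1\le K$, so Lemma~\ref{lem:HLLX} gives
\[
   \sigma<\frac{4\log_2K}{3q_C}\,(W_C+rq_C)\le\frac{4W_C\log_2K}{3q_C}+\frac{4\sigma}9 .
\]
Hence every group satisfies $q_C\le2m_C+3W_C\log_2K/\sigma$. Summing over the groups, we get
$|E|\le4m+6W\log_2K/\sigma$, and the bound on $m$ completes the proof.
\end{proof}

We turn to the places where the last hypothesis may fail. Embed $X$ isometrically in
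$\mathbb R^{X}$ with the maximum norm, by sending $x$ to $d(x,\cdot)$. A \emph{drawn tree} is a
finite tree whose vertices are placed in this space and whose edges are straight segments. Edges
may cross or overlap, and length is counted with multiplicity. The next lemma removes the part of
a tree near a set of roots, at a cost that depends on the number of roots but not on the number of
branches near them.

\begin{lemma}\label{lem:shorten}
Let $T$ be a drawn tree, let $R>0$, and let $Z$ be a nonempty finite set of points, each within
distance $R$ of $T$. Let $\mu$ be the length of the part of $T$ within distance $R$ of $Z$. Then
there is a drawn tree $T'$ with
\[
   w(T')\le w(T)-\mu+2R|Z|
\]
such that every point of $T$ is within distance $3R$ of $T'$.
\end{lemma}

\begin{proof}
The closed balls of radius $R$ about the points of $Z$ are convex. We may therefore subdivide $T$
so that each ball contains a vertex, and each edge either lies in one ball or has its interior
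outside all of them. Subdivide further so that all edges have length at most $R$. Delete the edges
lying in a ball. Their total length is $\mu$. Add each $z\in Z$ as a new vertex, and join it to
every old vertex in its ball by an edge called a \emph{spoke}. Each deleted edge can be replaced
by two spokes, so the resulting graph is connected. Let $T_1$ be a spanning tree of it.

Let $S$ be the smallest subtree of $T_1$ containing $Z$. Its vertices outside $Z$ have degree at
least two, and $\sum_{v\in V(S)}(\deg_Sv-2)=-2$. Thus $S$ contains at most $2|Z|$ spokes, each of
length at most $R$.

Every other spoke of $T_1$ joins a vertex of $Z$ to a component of $T_1-V(S)$. Distinct spokes
lead to distinct components, and these components contain no spokes. If such a component has
length at most $R$, delete it and its spoke. Otherwise remove length exactly $R$ from it by
repeatedly shortening pendant edges, keeping it connected and keeping the end of the spoke. Call
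the resulting tree $T'$. Each surviving spoke outside $S$ is paid for by the length removed from
its component, which proves the bound on $w(T')$. Every vertex of $T_1$ is within distance $2R$ of
$T'$, and every point of $T$ is within distance $R$ of such a vertex.
\end{proof}

Suppose that for each $j\in\mathbb Z$ we are given a $2^j$-separated set $N_j\subseteq X$. For
$\lambda\ge1$, let $D_j(\lambda)$ be the set of $v\in N_j$ such that at least $64\lambda$ points
of $N_j$ lie within distance $\lambda2^j$ of $v$. We call these points \emph{dense}.
Inequality~\eqref{eq:packing} bounds $2^j|D_j(\lambda)|$ by $O(M)$ for each $j$. For fixed
$\lambda$, a bound of the same order holds for the sum over all $j$.

\begin{lemma}\label{lem:dense}
For every $\lambda\ge1$,
\[
   \sum_{j\in\mathbb Z}2^j|D_j(\lambda)|\le8(\log_2\lambda+7)M .
\]
\end{lemma}

\begin{proof}
Let $\Phi(z)$ be the infimum of the lengths of drawn trees that pass within distance $z$ of every
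point of $X$. The function $\Phi$ is nonincreasing and takes values in $[0,M]$. Put
$p=\lceil\log_2(37\lambda)\rceil\le\log_2\lambda+7$. We show that
\begin{equation}\label{eq:drop}
   2^j|D_j(\lambda)|\le8\bigl(\Phi(2^{j-2})-\Phi(2^{j-2+p})\bigr).
\end{equation}
The right side telescopes on each residue class modulo $p$, so this will prove the lemma.

We may assume that $D_j(\lambda)$ is nonempty. Write $\rho=2^j$. Choose a maximal set
$Z\subseteq D_j(\lambda)$ whose points are at pairwise distances greater than $2\lambda\rho$. Let
$Y$ be the set of points of $N_j$ within distance $2\lambda\rho$ of $Z$. By maximality $Y$
contains $D_j(\lambda)$. The balls of radius $\lambda\rho$ about the points of $Z$ are disjoint,
so $|Y|\ge64\lambda|Z|$.

Let $T$ be a drawn tree passing within distance $\rho/4$ of every point of $X$. For each $y\in Y$
it also passes within distance $\rho/4$ of another point of $N_j$. It therefore has length at
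least $\rho/4$ inside the open ball of radius $\rho/2$ about $y$. These open balls are disjoint
and lie within distance $R=3\lambda\rho$ of $Z$. Lemma~\ref{lem:shorten} gives a tree $T'$ with
\[
   w(T')\le w(T)-\frac{\rho|Y|}4+6\lambda\rho|Z|\le w(T)-\frac{\rho|Y|}8 .
\]
Every point of $X$ is within distance $\rho/4+9\lambda\rho\le2^{j-2+p}$ of $T'$. Taking the
infimum over $T$ proves~\eqref{eq:drop}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $x_1,x_2,\ldots$ be the points of $X$ in order of arrival, where $2\le|X|\le n$ and
$n\ge2^k\ge4$. For $x\ne x_1$, let $\nu(x)$ be a nearest earlier point and put
$c(x)=d(x,\nu(x))$. The spanner will contain all the edges $x\nu(x)$. Imase and Waxman~\cite{IW}
bounded their weight by $O(M\log n)$. We need the leading constant.

\begin{lemma}\label{lem:nearest}
We have $\sum_{x\ne x_1}c(x)\le\bigl(\frac12\log_2n+O(\log\log n)\bigr)M$.
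\end{lemma}

\begin{proof}
Let $T$ be a minimum spanning tree, with its edges regarded as intervals, and scale so that $M=1$.
Replacing $d$ by $d_T$ can only increase each $c(x)$, so we measure all distances in $T$. For
$z\in T$ let $f_i(z)$ be the distance from $z$ to $\{x_1,\ldots,x_i\}$, and put
$\Psi_i=\int_T\log f_i(z)\,dz$. This sequence is nonincreasing and $\Psi_1\le0$. By convexity, its
last term is
\[
   \sum_{f\in E(T)}w(f)\log\frac{w(f)}{2e}\ge-\log(2en).
\]

For $i\ge2$, let $y$ be the point nearest to $x_i$ in the subtree spanned by
$x_1,\ldots,x_{i-1}$. Write $h=h_i=d_T(x_i,y)$ and $c=c(x_i)$. Then $h\le c$ and $\sum_ih_i\le1$.
We claim that
\begin{equation}\label{eq:entropy}
   2c\log2\le\Psi_{i-1}-\Psi_i+2\int_0^h\log\frac cu\,du .
\end{equation}
Note that $\int_0^{c/2}\log((c-u)/u)\,du=c\log2$. This proves the claim if $h\ge c/2$. If
$h<c/2$, then $y$ lies on a path between two earlier points, both at distance at least $c-h$ from
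$y$. For each $u\in(h,c/2)$, this path has two points $z$ at distance $u$ from $x_i$. At both of
them $f_i(z)\le u$ and $f_{i-1}(z)\ge c-u$. Hence
$\Psi_{i-1}-\Psi_i\ge2\int_h^{c/2}\log((c-u)/u)\,du$, and~\eqref{eq:entropy} follows.

Put $L=4\log n$. For $h>0$ the integral in~\eqref{eq:entropy} equals $h\log(ec/h)$, so it is
always at most $h\log L+c/L$. Summing over $i$ gives
\[
   \Bigl(2\log2-\frac2L\Bigr)\sum_{x\ne x_1}c(x)\le\log(2en)+2\log L,
\]
which implies the lemma.
\end{proof}

We next choose roots at every scale. Give $x_1$ level $\lev(x_1)=\infty$. When a later point $x$
arrives, let $j$ be the least integer for which some earlier point $y$ has $\lev(y)\ge j$ and
$d(x,y)<2^j$. Make one such $y$ the \emph{parent} of $x$, and set $\lev(x)=j-1$. We also assign
level $\lev(x)$ to the edge from $x$ to its parent. Put $N_j=\{x:\lev(x)\ge j\}$. These sets are
nested, and $N_j$ is $2^j$-separated. A parent edge of level $j$ has both ends in $N_j$ and weight
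in $[2^j,2^{j+1})$.

The parent edges of levels less than $j$ form a forest with root set $N_j$. Let $\pi_j(x)$ be the
root of the tree containing $x$. It arrives no later than $x$. Levels increase strictly along the
path from $x$ to $\pi_j(x)$, so this path has weight less than $2^{j+1}$.

Set
\[
   a=\lceil9/\varepsilon\rceil,\qquad b=\lceil\log_2k\rceil,\qquad s=\lceil\sqrt k\,\rceil .
\]
Call an integer $j$ \emph{special} if one of $j+1,\ldots,j+b$ is divisible by $s$. To \emph{offer}
an edge $xy$ is to add it to the current graph $H$ if and only if $d_H(x,y)>k\,d(x,y)$. The
algorithm also keeps subgraphs $G_{j,i}$ of $H$, for integers $j$ and $a\le i\le4a$, which are
initially empty. When $x\ne x_1$ arrives, it takes the following steps in order.
\begin{enumerate}
\item Add the edge $x\nu(x)$.
\item Add the parent edge of $x$ if its level is special. Otherwise offer it.
\item For each $j\le\lev(x)$, let $Y_j(x)$ be the set of earlier points $y\in N_j$ with
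$a2^j\le d(x,y)\le4a2^j$. If $|Y_j(x)|<512a$, offer the edges $xy$ with $y\in Y_j(x)$ one at a
time. Otherwise consider each $y\in Y_j(x)$ in turn, put $i=\lfloor d(x,y)/2^j\rfloor$, and add
$xy$ to $G_{j,i}$ and to $H$ unless $G_{j,i}$ already has a path from $x$ to $y$ with at most
$2k-1$ edges.
\end{enumerate}
Only finitely many sets $Y_j(x)$ are nonempty. No graph $G_{j,i}$ has a cycle with at most $2k$
edges, since the last edge of such a cycle would not have been added.

Once $x$ has been processed, each parent edge on its path to $x_1$ is in $H$ or can be replaced by
a path in $H$ at most $k$ times as heavy. Thus
\begin{equation}\label{eq:root}
   d_H(x,\pi_j(x))\le k2^{j+1}\qquad\text{for every }j.
\end{equation}
If $l$ is divisible by $s$, the levels $l-b,\ldots,l-1$ are special, and we have the better bound
\begin{equation}\label{eq:good-root}
   d_H(x,\pi_l(x))\le2^{l+1}+k2^{l-b+1}\le2^{l+2}.
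\end{equation}

An offer \emph{at level $j$} is an offer of a parent edge of level $j$, or of an edge from $x$ to
$Y_j(x)$. Let $E_j$ be the set of edges added as a result of these offers. Each such edge has both
ends in $N_j$ and weight in $[2^j,4a2^j]$. Each point makes at most $512a$ offers at each level.
Put $\lambda=(10ak)^2$, and define the sets of dense points from the final sets $N_j$.

\begin{lemma}\label{lem:offers}
For every $j$,
\[
   w(E_j)=O_\varepsilon\Bigl(2^j|D_j(\lambda)|+2^j+\frac{\log k}{\sqrt k}\,M\Bigr).
\]
\end{lemma}

\begin{proof}
Put $K=64\lambda\cdot512a$, so that $\log_2K\le22+3\log_2(ak)$. If $k<12a\log_2K$, then $k$ is
bounded in terms of $\varepsilon$. In this case it suffices to note that
$w(E_j)\le512a(|N_j|-1)\cdot4a2^j=O_\varepsilon(M)$ by~\eqref{eq:packing}. We may thus assume that
$k\ge12a\log_2K$. The edges offered by points of $D_j(\lambda)$ are covered by the first term of
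the bound. Let $E$ consist of the other edges of $E_j$. We apply Lemma~\ref{lem:local} with
$\sigma=k2^j$ and $r=4a2^j$, which satisfy $\sigma\ge3r\log_2K$.

Let $l$ be the largest multiple of $s$ with $l\le j$. Contract the forest rooted at $N_l$, and
keep the edge $u\nu(u)$ for each root $u\ne x_1$. Its image joins $u$ to the earlier root
$\pi_l(\nu(u))$, so these images form a tree $B$ on $N_l$, rooted at $x_1$. Give the image of
$u\nu(u)$ weight
\[
   c(u)+2^{l+2}.
\]
By~\eqref{eq:good-root}, its ends are joined in $H$ by a path of at most this weight as soon as
step~1 has been carried out for $u$. In particular, distances in $B+E$ are at least the
corresponding distances in $X$. The ends of the edges in $E$ lie in $N_j\subseteq N_l$.

Every cycle of $B+E$ contains an edge of $E$. Let $xy$ be the last of these edges to be added to
$H$, and consider the moment when it is offered. The other edges of $E$ on the cycle are already
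in $H$. The rest of the cycle consists of paths in $B$ between points that have arrived. Each
vertex on such a path is an ancestor in $B$ of one of its ends, so it too has arrived and has
completed step~1. The weight of the cycle is therefore at least the current value of $d_H(x,y)$.
Since the edge is added, this value exceeds $k\,d(x,y)\ge\sigma$.

Next let $e\in E$ be offered by $x\notin D_j(\lambda)$. A vertex within distance $12\sigma\log_2K$
of $e$ in $B+E$ is within distance $(12k\log_2K+4a)2^j\le\lambda2^j$ of $x$ in $X$. Fewer than
$64\lambda$ points of $N_j$ are this close to $x$, and together they make at most $K$ offers at
level $j$. This verifies the last hypothesis of Lemma~\ref{lem:local}.

Finally, for $z>0$ the points $u$ with $c(u)>z$ form a $z$-separated set together with $x_1$.
Using~\eqref{eq:packing} and $\sigma/2^l\le k2^s$, we find that
\[
   W=\sum_{u\in N_l\setminus\{x_1\}}\min\{c(u)+2^{l+2},\sigma\}
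   \le5\cdot2^l(|N_l|-1)+\int_{2^l}^{\sigma}\frac{2M}z\,dz=O(\sqrt k\,M).
\]
Lemma~\ref{lem:local} now gives $w(E)\le r|E|\le16a2^j+40aW\log_2K/k$. As
$\log_2K=O_\varepsilon(\log k)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check the stretch. Let $x$ and $y$ be distinct points that have been processed, and
choose $j$ with $(a+4)2^j\le d(x,y)<(a+4)2^{j+1}$. The roots $u=\pi_j(x)$ and $v=\pi_j(y)$
satisfy $|d(u,v)-d(x,y)|\le4\cdot2^j$, so $a2^j\le d(u,v)\le4a2^j$. The pair $uv$ was therefore
considered in step~3 when the later of its points arrived. Either it was offered, or its ends are
joined in some $G_{j,i}$ by at most $2k-1$ edges, each of weight less than $d(u,v)+2^j$. In both
cases $d_H(u,v)\le(2k-1)(d(u,v)+2^j)$. By~\eqref{eq:root},
\begin{align*}
   d_H(x,y)&\le4k2^j+(2k-1)\bigl(d(x,y)+5\cdot2^j\bigr)\\
   &\le(2k-1)\bigl(d(x,y)+9\cdot2^j\bigr)\le(2k-1)(1+\varepsilon)\,d(x,y).
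\end{align*}

Write $\gamma=\gamma(n,2k)$, and note that $\gamma\ge1/2$. Steps~1 and~2 add fewer than $2n$
edges. Let $V_j$ be the set of points of $N_j$ that have another point of $N_j$ within distance
$4a2^j$. At level $j$, step~3 adds at most $(512a+(3a+1)\gamma)|V_j|$ edges. Let $p$ be the least
integer with $2^p>8a$. Each point of $V_j\cap N_{j+p}$ has a point of $N_j\setminus N_{j+p}$
within distance $4a2^j$, and no two of them share such a point. Thus
$|V_j|\le2|N_j\setminus N_{j+p}|$, and so $\sum_j|V_j|\le2pn$. This proves the bound on the number
of edges.

It remains to bound the weight. If $|Y_j(x)|\ge512a$, then $x$ and all points of $Y_j(x)$ belong
to $D_j(8a)$. Hence every edge of $G_{j,i}$ has both ends in $D_j(8a)$, and $G_{j,i}$ has at most
$\gamma|D_j(8a)|$ edges. By Lemma~\ref{lem:dense}, these graphs have total weight at most
\begin{equation}\label{eq:dense-cost}
   (3a+1)\cdot4a\gamma\sum_j2^j|D_j(8a)|=O_\varepsilon(\gamma M).
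\end{equation}

Consider now the special parent edges and the sets $E_j$. There are none at levels with $2^j>M$,
since then $N_j=\{x_1\}$. At any level $j$ they have weight $O_\varepsilon(n2^j)$, so the levels
with $2^j\le M/n$ contribute $O_\varepsilon(M)$. The other levels form an interval $J$ of at most
$\log_2n+1$ integers. At most $b\lceil|J|/s\rceil$ of them are special, and
by~\eqref{eq:packing} the parent edges of any one level weigh at most $4M$.
Lemmas~\ref{lem:offers} and~\ref{lem:dense} bound the sum of $w(E_j)$ over $j\in J$. Since
$\log\lambda=O_\varepsilon(\log k)$, all these edges together have weight
\begin{equation}\label{eq:sparse-cost}
   O_\varepsilon\Bigl(\log k+\frac{\log k}{\sqrt k}\,\log n\Bigr)M .
\end{equation}
Add~\eqref{eq:dense-cost} and~\eqref{eq:sparse-cost} to the bound for step~1 in
Lemma~\ref{lem:nearest}. As $k\le\log_2n$, both $\log k$ and $\log\log n$ are
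$O(k^{-1/2}\log k\log n)$, and the theorem follows.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

The first bound comes from the familiar example of repeated bisection. For the second we
follow~\cite{BFKT} in presenting a graph of large girth and then one central point. We save the
factor $k$ by joining the central point only to the roots of a shallow forest.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Both sequences below are fixed in advance, so the bounds also apply to randomized algorithms.

Let $p=\lfloor\log_2(n-1)\rfloor$. On the real line present $0$ and $1$, and then the odd
multiples of $2^{-i}$ in $[0,1]$ for $i=1,\ldots,p$ in turn. Each point after the first must
receive an edge to an earlier point when it arrives. The algorithm thus pays at least
$1+p/2\ge\frac12\log_2n$. The path through consecutive points is a $1$-spanner of weight one.

For the other bound we may assume that $\gamma=\gamma(n-1,t+1)\ge1$. Passing to a component of an
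extremal graph, take a connected graph $G$ with $m\le n-1$ vertices, $\gamma m$ edges and no cycle
of length at most $t+1$. It has a cycle, so $m>t+1$. Put $\Delta=t/2+1$, and present the vertices
of $G$ with the metric $d=\min\{d_G,\Delta\}$.

We claim that every $t$-spanner $H$ of these points has weight at least $\gamma m$. Call an edge
$xy$ of $H$ \emph{short} if $d_G(x,y)\le\Delta$, and for each short edge fix a shortest path in
$G$ between its ends. It suffices to show that these paths cover every edge $uv$ of $G$. Take a
path of weight at most $t$ from $u$ to $v$ in $H$. If it traverses an edge $xy$ that is not short,
its weight is at least
\[
   d(u,x)+\Delta+d(y,v)\ge\Delta+d(x,y)-1=t+1,
\]
which is impossible. The fixed paths therefore give a walk of length at most $t$ from $u$ to $v$
in $G$. This walk uses $uv$, since $G$ has no cycle of length at most $t+1$. The claim follows.

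Now present a point $z$ at distance $\Delta/2$ from every vertex of $G$. This is again a metric
space, and the algorithm has already paid at least $\gamma m$. Put $h=\lfloor(t-2)/4\rfloor$, and
choose a maximal set $S$ of vertices at pairwise distances greater than $h$ in $G$. Take a forest
of shortest paths to $S$ in $G$, and join each root in $S$ to $z$. In this tree any two points are
at distance at most $2h+\Delta\le t$. Distinct points of the space are at distance at least one,
so the tree is a $t$-spanner.

The balls of radius $\lfloor h/2\rfloor$ in $G$ about the roots are disjoint. Since $G$ is
connected and $m>t+1$, each contains at least $(h+1)/2$ vertices. Thus $|S|\le2m/(h+1)$. Also
$\Delta/2=(t-2)/4+1\le2(h+1)$. The tree therefore has weight at most $m+|S|\Delta/2\le5m$, and the
competitive ratio is at least $\gamma/5$.
\end{proof}

\section*{Use of AI}
This paper, including its proofs, was produced by the AI system Claude. It has not been
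independently checked.

\end{document}
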